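\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Sph}{{\mathbb S}}
\newcommand{\B}{{\rm BM}}
\newcommand{\conv}{{\rm conv}}
\newcommand{\Vol}{{\rm Vol}}

\theoremstyle{plain}
\newtheorem*{theoA}{Theorem~A}
\newtheorem*{theoB}{Theorem~B}
\newtheorem*{theoC}{Theorem~C}
\newtheorem*{theoD}{Theorem~D}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title{Absorption of the origin by a random walk in $\R^n$:\\
a proof by induction on the number of steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tikhomirov and Youssef proved that after $C^n$ steps the convex hull of the
Gaussian walk in $\R^n$, or of the standard walk on $\Z^n$, is very likely to
contain the origin in its interior, and that exponential time is necessary
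even for the Brownian motion. We derive both statements from one counting
lemma, which compares inserting a new step into a walk with merging it into
an existing step. The lemma rests on the intermediate value theorem alone.
We also give a short proof of their linear bound for random walks on the sphere.
\end{abstract}

\section{Introduction}

This note is concerned with the time a random walk in $\R^n$ needs to surround
its starting point. The question is due to Benjamini. Eldan \cite{E} showed
that, for the standard walk on $\Z^n$, the answer lies between $e^{cn/\log n}$
and $e^{Cn\log n}$, and Tikhomirov and Youssef \cite{TY} removed the logarithm
from the upper bound. Our aim is to give short, self-contained proofs of the
main results of \cite{TY}. Here is the first of them, with an explicit constant.
We write $\B_n$ for the standard Brownian motion in $\R^n$.

\begin{theoA}
Let $n\ge1$ and $N\ge e^{10n}$. Let $S_1,\dots,S_N$ be either
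\begin{itemize}
\item the points $\B_n(i/N)$, $i=1,\dots,N$, or
\item the positions at times $1,\dots,N$ of the standard walk on $\Z^n$
started at $0$.
\end{itemize}
Then, with probability at least $1-e^{-n}$, the origin is an interior point of
$\conv\{S_1,\dots,S_N\}$.
\end{theoA}

The next theorem shows that exponential growth cannot be avoided in the
Gaussian case, even if the whole path after the first step is observed.

\begin{theoB}
For every $a\in(0,2)$ there are $\kappa>0$ and $n_0$ such that
$$\P\bigl\{0\in\conv\{\B_n(t):\,t\in[1,e^{an}]\}\bigr\}\le e^{-\kappa n},
\qquad n\ge n_0.$$
\end{theoB}

\begin{rem}
In \cite{TY} the interval is $[1,2^{cn}]$ for a small $c>0$, and the bound is
$1/n$. That statement follows, with $c=1$, on taking $a=\ln2$.
\end{rem}

For the last result, fix $\theta\in(0,\pi/2)$ and let $W_\theta$ be the Markov
chain on $\Sph^{n-1}$ which jumps from $u$ to a uniformly chosen point of
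$\{x\in\Sph^{n-1}:\,\langle x,u\rangle=\cos\theta\}$. The law of $W_\theta(1)$
is arbitrary.

\begin{theoC}
There is $L=L(\theta)$ such that for all $n\ge2$ and $N\ge Ln$,
$$\P\bigl\{0\in\conv\{W_\theta(i):\,i\le N\}\bigr\}\ge1-e^{-n}.$$
\end{theoC}

In \cite{TY}, Theorems~A and~C are deduced from escape theorems for random
matrices, and Theorem~B from a long multiscale construction of a separating
direction. We need neither. For Theorems~A and~B, the place of the escape
theorems is taken by the following known formula, which we prove from scratch.
Throughout,
$$D_N:=\delta_2+\dots+\delta_N,\qquad D_1:=0,$$
where the $\delta_k$ are independent Bernoulli variables with
$\P\{\delta_k=1\}=\frac1{2k}$.

\begin{theoD}
Let $S_1,\dots,S_N$ be the partial sums of i.i.d.\ symmetric random vectors in
$\R^n$. Then
$$\P\bigl\{0\in\conv\{S_1,\dots,S_N\}\bigr\}\ge\P\{D_N\ge n\},$$
with equality if the vectors are standard Gaussian.
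\end{theoD}

In an equivalent form, Theorem~D was discovered by Kabluchko, Vysotsky and
Zaporozhets \cite{KVZ}, who used it to locate the threshold $N\approx e^{2n}$.
They count the Weyl chambers met by a subspace, by means of the formulas of
Whitney and Zaslavsky. Petrov, Randon-Furling and Zaporozhets gave a proof
through the conic Gauss--Bonnet formula (see the account in \cite{BZ}).
Kabluchko and Tarasov \cite{KT} show by wall crossing that the relevant count
is the same for all generic increments, and then evaluate it on a special
configuration using Wendel's theorem \cite{W}. The formulation in terms of
$D_N$ is theirs. The shortest earlier derivation we know is that of Bolotin and
Zaporozhets \cite{BZ}, which combines a permutation-averaging identity for
valuations \cite{BZ2}, Wendel's theorem and the cycle statistics of a random
permutation. In continuous time, Kabluchko \cite{K} obtained an exact formula
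and the same threshold $e^{2n}$ by computing conic intrinsic volumes and
passing to a scaling limit. Thus what we offer is the proofs, not the
thresholds.

Our idea is as follows. A step $\pm y$ can be inserted into a walk with $N-1$
steps in $2N$ ways. It can be added to one of the existing steps, or discarded,
in $2N-1$ ways. The two lists contain equally many walks that absorb the origin,
unless the walk projected along $y$ absorbs it, and then the first list
contains exactly one more. Summing over orders and signs of the steps gives the
recursion satisfied by $\P\{D_N\ge n\}$, and Theorem~D follows. No theory of
arrangements or valuations, no deformation argument and no appeal to Wendel's
theorem is involved. To get Theorem~A, which concerns the interior, we put one
extra step in front of the walk. To get Theorem~B, we rescale time so that the
oscillations between integer times are negligible compared with the spread of
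the starting point. Theorem~C is reduced to a one-dimensional estimate by
Jensen's inequality.

Deleting a vector and projecting along it is the classical induction of
Schl\"afli and Wendel \cite{W}. The recursion itself appears in \cite{KT}, where
it is also obtained by inserting a step (Sections~2 and~6 there), so we claim no
novelty for insertion as such. In the version we have compared with ours, that
of \cite[Section~2]{KT}, the inserted step is dominated by all the others, and
the argument depends on the invariance proved beforehand by wall crossing.
Merging makes the count exact for a step of any size, so that the invariance and
the value come out of the same induction.

Section~\ref{sec:prel} fixes the notation. Theorem~D is proved in
Section~\ref{sec:count}, Theorem~A in Section~\ref{sec:walks}, Theorem~C in
Section~\ref{sec:sphere} and Theorem~B in Section~\ref{sec:minimax}.

\section{Preliminaries}\label{sec:prel}

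We write $\|\cdot\|$ for the Euclidean norm and $B_2^n$ for its unit ball.
By separation, if $0$ is not an interior point of a convex set $K\subset\R^n$,
then there is a unit vector $u$ with $\langle u,x\rangle\ge0$ for all $x\in K$.

A sequence of vectors $z=(z_1,\dots,z_m)$ is called {\it absorbing} if the
convex hull of its partial sums $z_1+\dots+z_k$, $1\le k\le m$, contains $0$.
We have $\sum_k\mu_k(z_1+\dots+z_k)=\sum_ic_iz_i$ with
$c_i=\mu_i+\dots+\mu_m$. Hence, as in \cite{KVZ}, $z$ is absorbing if and only if
\begin{equation}\label{eq:abel}
\sum_{i=1}^mc_iz_i=0\quad\text{for some }c_1\ge\dots\ge c_m\ge0,
\text{ not all zero.}
\end{equation}

We shall need two tail bounds for $D_N$. For every $r>0$,
$$\E\,r^{D_N}=\prod_{k=2}^N\Bigl(1+\frac{r-1}{2k}\Bigr)
\le\exp\Bigl(\frac{r-1}2\sum_{k=2}^N\frac1k\Bigr),$$
and the last sum lies between $\ln(N/2)$ and $\ln N$. Markov's inequality, with
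$r=1/2$ and with $r>1$ respectively, gives
\begin{align}
\P\{D_N<n\}&\le2^{n-1}(N/2)^{-1/4}\le2^nN^{-1/4},\label{eq:lower}\\
\P\{D_N\ge n\}&\le r^{-n}N^{(r-1)/2}.\label{eq:upper}
\end{align}

\section{Counting absorbing sequences}\label{sec:count}

Fix a vector $y\ne0$ in a Euclidean space, and let $P$ be the orthogonal
projection onto $y^\perp$. The {\it insertions} of a sequence
$z=(z_1,\dots,z_m)$, $m\ge1$, are the $2m+2$ sequences
$$(z_1,\dots,z_k,\varepsilon y,z_{k+1},\dots,z_m),
\qquad0\le k\le m,\quad\varepsilon=\pm1.$$
Its {\it mergers} are $z$ itself and the $2m$ sequences
$$(z_1,\dots,z_k+\varepsilon y,\dots,z_m),
\qquad1\le k\le m,\quad\varepsilon=\pm1.$$
Sequences are always counted with multiplicity.

\begin{lemma}\label{lem:key}
The number of absorbing insertions of $z$ minus the number of absorbing mergers
of $z$ equals $1$ if $Pz:=(Pz_1,\dots,Pz_m)$ is absorbing, and $0$ otherwise.
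\end{lemma}

\begin{proof}
Consider the convex set
$$\Lambda:=\Bigl\{(c,t)\in\R^m\times\R:\ 1=c_1\ge\dots\ge c_m\ge0,\ \
\sum_{i=1}^mc_iz_i+ty=0\Bigr\}.$$
By \eqref{eq:abel}, it is non-empty exactly when $Pz$ is absorbing. Put
$c_0:=\infty$ and $c_{m+1}:=0$. A non-trivial linear relation cannot involve $y$
alone, so \eqref{eq:abel}, normalized by $c_1=1$, also shows that
\begin{itemize}
\item the insertion with parameters $k,\varepsilon$ is absorbing if and only if
$c_k\ge\varepsilon t\ge c_{k+1}$ at some point of $\Lambda$;
\item the merger with parameters $k,\varepsilon$ is absorbing if and only if
$t=\varepsilon c_k$ at some point of $\Lambda$, and $z$ is absorbing if and only
if $t=0$ at some point of $\Lambda$.
\end{itemize}
Denote $-c_1,\dots,-c_m,0,c_m,\dots,c_1$ by $b_1\le\dots\le b_{2m+1}$. These are
affine functions on $\Lambda$. With $b_0:=-\infty$ and $b_{2m+2}:=\infty$, the
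two numbers in the lemma are the cardinalities of
\begin{align*}
I&:=\{0\le j\le2m+1:\ b_j\le t\le b_{j+1}\text{ somewhere on }\Lambda\},\\
J&:=\{1\le j\le2m+1:\ t=b_j\text{ somewhere on }\Lambda\}.
\end{align*}
If $\Lambda$ is empty, so are $I$ and $J$. Otherwise let $p:=\min I$ and
$q:=\max I$. If $j\in J$, then $j-1$ and $j$ belong to $I$, so $p<j\le q$.
Conversely, if $p<j\le q$, then $t\le b_{p+1}\le b_j$ at one point of $\Lambda$
and $t\ge b_q\ge b_j$ at another, so $t=b_j$ somewhere on the segment between
them. Thus $J=\{p+1,\dots,q\}$ and $I=\{p\}\cup J$.
\end{proof}

For $x=(x_1,\dots,x_N)$, let $\alpha(x)$ be the proportion of absorbing
sequences among the $2^NN!$ signed permutations
$(\pm x_{\pi(1)},\dots,\pm x_{\pi(N)})$. A sequence $x$ in an $n$-dimensional
space is called {\it generic} if any $n$ or fewer signed sums
$\sum_{i\in T}\pm x_i$, taken over pairwise disjoint non-empty sets $T$, are
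linearly independent.

\begin{proof}[Proof of Theorem~D]
We show by induction on $N$, for all dimensions $n\ge0$ at once, that
\begin{equation}\label{eq:generic}
\alpha(x_1,\dots,x_N)=\P\{D_N\ge n\}\quad\text{for every generic sequence.}
\end{equation}
If $n=0$, both sides equal $1$. If $n\ge1$ and $N=1$, both vanish, as $x_1\ne0$.

Let $n\ge1$ and $N\ge2$, and put $y:=x_N\ne0$ and $w:=(x_1,\dots,x_{N-1})$.
The signed permutations of $(x_1,\dots,x_N)$ are the insertions of the signed
permutations of $w$, each arising once. The mergers of the signed permutations
of $w$ are the signed permutations of the mergers of $w$. So, summing
Lemma~\ref{lem:key} over all signed permutations $z$ of $w$ and dividing by
$2^NN!$, we get
$$\alpha(x_1,\dots,x_N)=\frac1{2N}\sum_{w'}\alpha(w')+\frac1{2N}\,\alpha(Pw),$$
where $w'$ runs over the $2N-1$ mergers of $w$. Each $w'$ is generic, since its
disjoint signed sums are disjoint signed sums of $x_1,\dots,x_N$. The sequence
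$Pw$ is generic in $y^\perp$, since any $n-1$ or fewer disjoint signed sums of
$w$, together with $y$, are linearly independent. By the induction hypothesis,
the right-hand side equals
$$\Bigl(1-\frac1{2N}\Bigr)\P\{D_{N-1}\ge n\}+\frac1{2N}\,\P\{D_{N-1}\ge n-1\}
=\P\{D_N\ge n\},$$
which proves \eqref{eq:generic}.

A sequence of independent standard Gaussian vectors is almost surely generic,
because its disjoint signed sums are independent and have densities. In
particular, generic sequences are dense in $(\R^n)^N$. A non-absorbing sequence
remains so under small perturbations, so \eqref{eq:generic} yields
$\alpha(x)\ge\P\{D_N\ge n\}$ for {\it every} $x\in(\R^n)^N$ (this perturbation
step is as in \cite{KVZ}). Finally, if the increments $\xi_1,\dots,\xi_N$ are
i.i.d.\ and symmetric, all their signed permutations have the same law, and
$$\P\bigl\{0\in\conv\{S_1,\dots,S_N\}\bigr\}=\E\,\alpha(\xi_1,\dots,\xi_N).$$
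Both assertions follow.
\end{proof}

\section{Application to the Gaussian and lattice walks}\label{sec:walks}

\begin{proof}[Proof of Theorem~A]
Both walks have i.i.d.\ symmetric increments. Let $\xi$ be one more increment,
independent of the walk. In both cases,
$$\P\{\langle u,\xi\rangle>0\}\ge\frac1{2n}\quad\text{for every }u\ne0.$$
Let $\mathcal E$ be the event that $0$ is not an interior point of
$\conv\{S_1,\dots,S_N\}$. Fix a realization of the walk in $\mathcal E$, and a
unit vector $u$ with $\langle u,S_k\rangle\ge0$ for all $k\le N$. If
$\langle u,\xi\rangle>0$, then the points
$$\xi,\ \xi+S_1,\ \dots,\ \xi+S_N$$
all have positive inner product with $u$, so their convex hull misses $0$.
Unconditionally, these points form a walk with $N+1$ i.i.d.\ symmetric steps.
By Fubini's theorem, Theorem~D and \eqref{eq:lower},
$$\frac{\P(\mathcal E)}{2n}\le\P\{D_{N+1}<n\}\le2^nN^{-1/4}.$$
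Since $2n\le2^n$ and $N\ge e^{10n}$, we conclude that
$\P(\mathcal E)\le(4e^{-5/2})^n\le e^{-n}$.
\end{proof}

\section{Walks on the sphere}\label{sec:sphere}

This section does not use Theorem~D. Write $W_i:=W_\theta(i)$ and
$$\Phi(v):=\sqrt n\sum_{i=1}^N
\bigl(|\langle v,W_i\rangle|-\langle v,W_i\rangle\bigr),\qquad v\in\R^n.$$
The function $\Phi$ is non-negative, subadditive and positively homogeneous.
If the origin is not absorbed, it vanishes at some unit vector. We first show
that it is large at any fixed one.

Let $\zeta$ be a coordinate of a uniform point of $\Sph^{n-2}$, and let $\rho$ be
the norm of an independent standard Gaussian vector in $\R^{n-1}$. Then
$g:=\rho\zeta$ is standard Gaussian and $\sqrt n/2\le\E\rho\le\sqrt n$. Hence,
using Jensen's inequality for the second bound,
\begin{equation}\label{eq:zeta}
\sqrt n\,\E|\zeta|\ge\E|g|\ge\tfrac12,\qquad
\E\,e^{\sqrt n|\zeta|}\le\E\,e^{2|g|}\le2e^2.
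\end{equation}

\begin{lemma}\label{lem:fixed}
Let $\eta:=(\sin\theta)/24$. There is $\lambda=\lambda(\theta)>0$ such that
$$\E\,e^{-\lambda\Phi(v)}\le\exp\bigl(\sqrt n-2\eta\lambda(N-1)\bigr)
\quad\text{whenever }\|v\|\ge1.$$
\end{lemma}

\begin{proof}
By homogeneity we may assume $\|v\|=1$. The numbers $y_i:=\langle v,W_i\rangle$
form a Markov chain, which can be realized as
$$y_{i+1}=y_i\cos\theta+\sigma_i\zeta_i\sin\theta,\qquad
\sigma_i:=\sqrt{1-y_i^2},$$
with i.i.d.\ copies $\zeta_i$ of $\zeta$, independent of $y_1$. As
$\sigma_i\ge1-|y_i|$ and $|\zeta_i|\le1$, we have
$|\zeta_i|\sin\theta\le|y_{i+1}|+2|y_i|$. Summing this inequality, and the
recursion itself, over $i<N$ gives
$$3\sum_{i\le N}|y_i|\ge\sin\theta\sum_{i<N}|\zeta_i|,\qquad
(1-\cos\theta)\sum_{i\le N}y_i\le2+\sin\theta\sum_{i<N}\sigma_i\zeta_i.$$
Therefore
$$\Phi(v)\ge\sum_{i<N}X_i-\frac{2\sqrt n}{1-\cos\theta},\qquad
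X_i:=\sqrt n\,\sin\theta
\Bigl(\frac{|\zeta_i|}3-\frac{\sigma_i\zeta_i}{1-\cos\theta}\Bigr).$$
Let $\E_i$ denote the expectation given $y_1,\zeta_1,\dots,\zeta_{i-1}$. By
\eqref{eq:zeta} and the symmetry of $\zeta$, we have $\E_iX_i\ge4\eta$. Also by
\eqref{eq:zeta}, $\E_iX_i^2e^{\lambda|X_i|}\le C(\theta)$ for all
$\lambda\le\lambda_0(\theta)$. Since $e^{-s}\le1-s+s^2e^{|s|}$, we can choose
$0<\lambda\le(1-\cos\theta)/2$, depending only on $\theta$, so that
$$\E_i\,e^{-\lambda X_i}\le1-4\eta\lambda+C(\theta)\lambda^2\le e^{-2\eta\lambda}.$$
It remains to apply this bound successively for $i=N-1,\dots,1$.
\end{proof}

To treat all directions at once, we average over a small ball instead of using
a net. This device is borrowed from the PAC-Bayesian method; see, for instance,
\cite{O}.

\begin{proof}[Proof of Theorem~C]
Set
$$Z:=\frac1{\Vol(B_2^n)}\int_{1\le\|v\|\le3}e^{-\lambda\Phi(v)}\,dv.$$
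By Lemma~\ref{lem:fixed}, $\E Z\le3^n\exp(\sqrt n-2\eta\lambda(N-1))$.

Suppose that $0\notin\conv\{W_i:\,i\le N\}$, and take a unit vector $u$ with
$\Phi(u)=0$. The ball $2u+\eta B_2^n$ lies in the domain of integration, and
$\Phi(2u+\eta z)\le\eta\Phi(z)$. Since the $W_i$ are unit vectors, the average
of $\Phi$ over $B_2^n$ is at most $N$. Jensen's inequality then gives
$Z\ge\eta^ne^{-\eta\lambda N}$. Consequently, by Markov's inequality,
$$\P\bigl\{0\notin\conv\{W_i:\,i\le N\}\bigr\}
\le(3/\eta)^n\exp\bigl(\sqrt n-\eta\lambda(N-2)\bigr).$$
This is at most $e^{-n}$ when $N\ge Ln$ and $L=L(\theta)$ is large enough.
\end{proof}

\section{The lower bound for the Brownian motion}\label{sec:minimax}

The equality in Theorem~D takes care of integer times. To fill the gaps between
them we use a crude folklore bound on the Gaussian measure near the boundary of
a convex set (see \cite{Ba} for a much finer one).

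\begin{lemma}\label{lem:cube}
Let $K\subset\R^n$ be a compact convex set, $R\ge0$ and $M>0$. If $Y$ is a
centered Gaussian vector with independent coordinates of variance $M$, then
$$\P\{Y\in K+[-R,R]^n\}\le\P\{Y\in K\}+nR/\sqrt M.$$
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_n$ be the standard basis. Adding the segment $[-Re_j,Re_j]$ to
a convex set lengthens its intersection with each line parallel to $e_j$ by at
most $2R$. The $j$-th coordinate of $Y$ has density at most $1/(2\sqrt M)$, so
the probability grows by at most $R/\sqrt M$. Do this for $j=1,\dots,n$ in turn.
\end{proof}

\begin{proof}[Proof of Theorem~B]
Fix $b\in(a,2)$, and put $N:=\lfloor e^{bn}\rfloor$ and
$M:=\lfloor Ne^{-an}\rfloor$. For large $n$ we have $M\ge e^{(b-a)n}/2$. Since
$Me^{an}\le N$, Brownian scaling shows that it suffices to bound
$$p:=\P\bigl\{0\in\conv\{\B_n(t):\,t\in[M,N]\}\bigr\}.$$
With $k$ ranging over integers, define
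\begin{align*}
K&:=\conv\{\B_n(k)-\B_n(M):\,M\le k\le N\},\\
R&:=\max_{M\le k<N}\ \max_{0\le t\le1}\|\B_n(k+t)-\B_n(k)\|_\infty.
\end{align*}
On $[M,N]$ the path stays in the convex set $\B_n(M)+K+[-R,R]^n$, and the pair
$(K,R)$ is independent of $\B_n(M)$. We condition on this pair and apply
Lemma~\ref{lem:cube} to $Y=-\B_n(M)$, obtaining
$$p\le\P\{0\in\B_n(M)+K\}+\frac{n\,\E R}{\sqrt M}.$$

The set $\B_n(M)+K$ is contained in $\conv\{\B_n(1),\dots,\B_n(N)\}$. By the
equality in Theorem~D and by \eqref{eq:upper} with $r=2/b$, the first term is
at most
$$\P\{D_N\ge n\}\le\Bigl(\frac b2\,e^{1-b/2}\Bigr)^n,$$
and $\frac b2e^{1-b/2}<1$ because $b<2$. For the second term, note that
$C:=\E\exp\bigl(\max_{t\le1}|\B_1(t)|\bigr)$ is finite by the reflection
principle, and that
$$e^{\E R}\le\E\,e^R\le CnN.$$
Hence $\E R=O(n)$, and the second term is $O(n^2e^{-(b-a)n/2})$. Both terms are
exponentially small in $n$, as required.
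\end{proof}

\end{document}
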